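\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\ind}[1]{\mathrel{\underset{#1}{\ooalign{\hfil$\vert$\hfil\cr\raise-.8ex\hbox{$\smile$}}}}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\stp}{{\rm stp}}
\newcommand{\RM}{{\rm RM}}
\newcommand{\C}{\mathfrak C}
\newcommand{\bfe}{\equiv_{\infty,\aleph_0}}
\newcommand{\bp}{\noindent{\bf Proof.}\quad}
\newcommand{\ep}{\hfill$\Box$\medskip}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}}

\title{A short proof that eni-DOP and eni-deep theories are Borel complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Laskowski and Shelah that an
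$\aleph_0$-stable theory which has eni-DOP or is eni-deep is Borel complete, and
indeed $\lambda$-Borel complete for every infinite $\lambda$. Both cases are
derived from a forking calculus for non-orthogonality classes of regular types.
Neither decompositions of models nor extremal graph theory is used.
\end{abstract}

\section{Introduction and Preliminaries}

An isomorphism between two models of an $\aleph_0$-stable theory matches up the
strongly regular types over finite sets that the models omit. So one can try to
code a graph or a tree by attaching pairwise orthogonal types to its edges or
leaves, and building a model that omits these types and essentially no others.
The obstacle is that types are matched only up to non-orthogonality, and the
parameters used in the construction need not be respected at all. Laskowski and
Shelah \cite{LS} overcame this obstacle in proving the following result, which
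was announced for countable models in \cite{L}. A {\em coloring\/} of
$\lambda^{<\omega}$ is a map $\chi:\lambda^{<\omega}\to\omega$, viewed as a tree
with countably many unary predicates.

\begin{Theorem}\label{main}
Let $T$ be an $\aleph_0$-stable theory that has eni-DOP or is eni-deep, and let
$\lambda$ be an infinite cardinal. There is a $\lambda$-Borel map
$\chi\mapsto M_\chi$ from colorings of $\lambda^{<\omega}$ to models of $T$ with
universe $\lambda$ such that
$$\chi\cong\chi'\iff M_\chi\cong M_{\chi'}\qquad\hbox{and}\qquad
\chi\bfe\chi'\iff M_\chi\bfe M_{\chi'}.$$
Moreover, $T$ is $\lambda$-Borel complete. In particular, $T$ is Borel complete.
\end{Theorem}

This contains Theorems 4.12 and 6.9 and Corollaries 4.13 and 6.10 of \cite{LS}.
There, the eni-DOP case is divided into flexible and inflexible subcases. Weight
estimates and a packing theorem show that large complete bipartite graphs have
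almost complete images, and trees are then coded at infinitely many scales at
once. The eni-deep case uses the theory of decompositions together with
Theorem~6.19 of \cite{ShL}. The proof below uses no result of either paper, only
the textbook material in Fact~\ref{fact}.

In Section~2 we consider the relation `$r$ needs $C$ over $A$', which says that
the non-orthogonality class of $r$ forks with $C$ over $A$. We divide theories
according to whether some ENI type needs both members of an independent pair.
Section~3 builds the models, each as a maximal subset of one fixed model, and
reduces Theorem~\ref{main} to a statement about types. Sections~4 and~5 prove
that statement on the two sides of the division. In Section~4, a pair of minimal
rank lets us recover the vertices of a graph one at a time. In Section~5, the
nodes of a tree are recovered as non-orthogonality classes. Section~6 assembles
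the pieces.

Several ingredients are borrowed. Coding by omitted types, and the word `needs'
(in a related sense), go back to Shelah, Harrington and Makkai \cite{SHM}. Our
relation is an instance of forking for ultraimaginaries, as in Wagner \cite{W}.
From \cite{LS} we take the plan of using bipartite graphs and independent trees,
and the idea of labelling nodes by subtrees of finite height that record an extra
coordinate $\delta\in\omega^{<\omega}$. Lemma~\ref{active} includes a version of
their result that eni types are ENI-active, and the rank induction in
Lemma~\ref{unique} is modelled on their criterion for saturation. Coding edges by
infinitely many common neighbors, with an added dominating vertex, appears in
\cite[XVI.3]{B}; see also the account in \cite{Z}. Trees of tuples are due to
Friedman and Stanley \cite{FS}, and countable approximations to Kueker \cite{K}.

\medskip
\centerline{\bf Throughout, $T$ is complete, countable and $\aleph_0$-stable.}

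\subsection{Standard facts}

We work in a monster model $\C$. The letters $a,b,c,d,x,y$ denote finite tuples,
$\RM$ is Morley rank, and `almost all' means `all but finitely many'. Regular
types are stationary and non-algebraic. A stationary type is orthogonal to a set
if it is orthogonal to every strong type over that set. A non-algebraic
stationary type $p$ is {\em strongly regular via $\varphi\in p$\/} if each strong
type containing $\varphi$ is parallel or orthogonal to $p$. For the following,
see \cite{B,M,Shc,SHM}.

\begin{Fact}\label{fact}
\begin{enumerate}
\item There is a prime model over every set, and it is atomic over that set.
Atomicity is transitive. Non-forking extensions of non-isolated types are
non-isolated.
\item If $r\in S(C)$ is stationary, $r\perp A$ and $C\ind{A}B$, then
$r\perp AB$ and $r|AC\vdash r|ABC$.
\item Regular types have weight one: if $\stp(x/A)$ is regular, $x$ forks with
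$B$ over $A$, and $B\ind{A}C$, then $x\ind{A}C$. Non-orthogonal regular types are
orthogonal to the same types.
\item (Domination) Let $M$ be a model. Suppose that $N$ is atomic over $MC$, or
that $M$ is $\aleph_0$-saturated and $N$ is $\aleph_0$-prime over $MC$. Then
$C\ind{M}B$ implies $N\ind{M}B$.
\item Let $M\preceq N$. If $M\neq N$, some element of $N$ has strongly regular
type over $M$. A stationary type non-orthogonal to $M$ is non-orthogonal to a
strongly regular $q\in S(M)$. If a strongly regular $q\in S(M)$ is non-orthogonal
to a type over $M$ realized in $N$, then $q$ is realized in $N$.
\end{enumerate}
\end{Fact}

We use the forking calculus freely, especially the following two instances. If
$Z$ is an independent set over $A$ and $B$ is finite, then $Z_0\ind{A}B$ for some
cofinite $Z_0\subseteq Z$. If $x$ forks with $y$ over $A$ and $x\ind{A}B$, then
$x$ forks with $y$ over $AB$. The next lemma is also well known.

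\begin{Lemma}\label{omit}
Let $t\in S(A)$ be strongly regular via a formula $\varphi$ over $A$. If a model
$M\supseteq A$ omits $t$, then $t\vdash t|M$.
\end{Lemma}

\bp Enumerate $\varphi(M)$ as $\langle y_i\rangle$. As $y_i$ does not realize
$t$, the type $\stp(y_i/Ay_{<i})$ is not parallel to $t$, so it is orthogonal to
$t$. By induction, $t\vdash t|A\varphi(M)$. By definability of types, the type of
a solution of $\varphi$ over $A\varphi(M)$ determines its type over $M$. \ep

\subsection{The hypotheses of the theorem}

We recall the definitions of \cite{LS}. A regular type $p$ is {\em eni\/} if
$p|A$ is non-isolated for some finite $A$ on which $p$ is based and stationary.
It is {\em ENI\/} if it is also strongly regular. We call an ENI type
$r\in S(d)$ {\em normalized\/} if $d$ is finite and $r$ is stationary,
non-isolated, and strongly regular via a formula over $d$. Any ENI type is
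parallel to a normalized type over every large enough finite set.

A regular type $q$ {\em lies directly above\/} $p$ if there are an
$\aleph_0$-saturated $N$, a realization $c$ of a non-forking extension of $p$ to
$N$, and an $\aleph_0$-prime model $N[c]$ over $Nc$, with $q\perp N$ and
$q\not\perp N[c]$. The {\em eni-active\/} types form the least class of regular
types that contains the eni types, is closed under automorphisms and
non-orthogonality, and contains $p$ whenever it contains a type lying directly
above $p$.

\begin{Definition}{\em
$T$ has {\em eni-DOP\/} if there are $\aleph_0$-saturated models
$M_0\preceq M_1,M_2$ with $M_1\ind{M_0}M_2$, an $\aleph_0$-prime model $M_3$ over
$M_1M_2$, and an eni type based on $M_3$ that is orthogonal to $M_1$ and to $M_2$.

$T$ is {\em eni-deep\/} if it does not have eni-DOP and there is an
{\em eni-active $\omega$-chain}. This is a sequence of models $M_i$ $(i<\omega)$,
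with $M_{i+1}$ prime over $M_ia_{i+1}$, such that each $p_i=\tp(a_{i+1}/M_i)$ is
eni-active and $p_{i+1}\perp M_i$.}
\end{Definition}

\section{Needing and straddling}

\begin{Definition}{\em
A regular type $r$ {\em needs $C$ over $A$\/} if $r\perp B$ for every
$B\supseteq A$ with $B\ind{A}C$. It {\em straddles $B,C$ over $A$\/} if
$B\ind{A}C$, $r$ needs $B$ over $AC$, and $r$ needs $C$ over $AB$.}
\end{Definition}

Both notions depend only on the non-orthogonality class of $r$.

\begin{Lemma}\label{calc}
\begin{enumerate}
\item If $r$ needs $C$ over $A$ and $C\ind{A}A'$, then $r$ needs $C$ over $AA'$.
\item $r$ needs $CC'$ over $A$ if and only if either $r$ needs $C$ over $A$ or
$r$ needs $C'$ over $AC$.
\end{enumerate}
\end{Lemma}

\bp Clause (1), and right to left in (2), follow from transitivity and
monotonicity of non-forking. For the remaining direction, suppose that $r$ is
non-orthogonal both to $B\supseteq A$ and to $B'\supseteq AC$, where $B\ind{A}C$
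and $B'\ind{AC}C'$. We may take $B'$ to be a model, so $r\not\perp r'$ for some
regular $r'\in S(B')$. Automorphisms over $B'$ fix $A$, $C$ and the class of $r$.
So we may move $B$ to arrange $B\ind{B'}C'$. Then $BB'\ind{AC}C'$, whence
$B\ind{A}CC'$. Thus $r$ does not need $CC'$ over $A$. \ep

The next lemma is all that we need to know about a type that straddles.

\begin{Lemma}\label{minimal}
If $r$ straddles some pair, then it straddles finite tuples $b,c$ over a finite
$a$ such that both $x=b$ and $x=c$ satisfy:
$$\hbox{if $a\subseteq B$, $x\ind{a}B$ and $\RM(y/B)<\RM(x/a)$, then
$x\ind{a}By$.}\eqno(\dagger)$$
In particular, $\stp(b/a)$ and $\stp(c/a)$ are regular.
\end{Lemma}

\bp Say $r$ straddles $B,C$ over $A$ and is based on the finite tuple $d$. Choose
finite $a,b,c$ from $A,B,C$ respectively, with $d\ind{abc}ABC$ and $bc\ind{a}A$.
Then $b\ind{a}c$. By Lemma~\ref{calc}(2), $r$ needs $ABC$ over $ac$. The set
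$abcd$ shows that it does not need $ABC$ over $abc$. So $r$ needs $b$ over $ac$,
and likewise $c$ over $ab$.

Among all finite triples that work, choose $a,b,c$ with $(\RM(b/a),\RM(c/a))$
minimal in the product order. By symmetry it suffices to prove $(\dagger)$ for
$c$. Let $B,y$ be a counterexample, with $B$ finite. Moving $By$ over $ac$, we
may assume $b\ind{a}cBy$. By Lemma~\ref{calc}(1), $r$ needs $c$ over $Bb$ and
needs $b$ over $Byc$. Since $\RM(c/By)<\RM(c/a)$, the pair $b,c$ is not straddled
over $By$. Hence
$$\hbox{$r$ does not need $c$ over $Byb$.}$$
Now use Lemma~\ref{calc}(2). As $r$ needs $bc$ over $By$, it needs $b$ over $By$.
As $r$ needs $yc$ over $Bb$, it needs $y$ over $Bb$. So $r$ straddles $b,y$ over
$B$, contradicting minimality.

Finally, $b$ and $c$ are non-algebraic over $a$ because $r$ needs them, and
$(\dagger)$ makes each strong type orthogonal to its forking extensions. \ep

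\begin{Lemma}\label{trivial}
Suppose that $r$ straddles no pair.
\begin{enumerate}
\item If $r$ needs $B$ over $AC$ and $B\ind{A}C$, then $r$ needs $B$ over $A$.
\item If $r$ needs both $B$ and $C$ over $A$, then $B$ forks with $C$ over $A$.
\end{enumerate}
\end{Lemma}

\bp In (1), $r$ needs $BC$ over $A$ but cannot need $C$ over $AB$, so
Lemma~\ref{calc}(2) applies. Clause (2) is immediate from Lemma~\ref{calc}(1). \ep

\begin{Lemma}\label{active}
Suppose that no ENI type straddles a pair. If $p$ is eni-active and is
non-orthogonal to a model $M$, then some ENI type needs $M$ over every
$N\subseteq M$ with $p\perp N$.
\end{Lemma}

\bp Call a regular type $p$ {\em needed\/} if, for some $(A,c)$ with $\stp(c/A)$
parallel to $p$, some ENI type needs $c$ over $A$. The same is then true of every
such pair $(A',c')$. Indeed, after applying automorphisms over $A$ and over $A'$,
we may assume that $c=c'$ and that $\stp(c/AA')$ is parallel to $p$.
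Lemmas~\ref{calc}(1) and~\ref{trivial}(1) then move the base from $A$ to $AA'$
and on to $A'$. It follows that being needed is preserved under
non-orthogonality: if $c$ has regular strong type over $A$ and forks with $c'$
over $A$, then by weight one any type that needs $c$ over $A$ needs $c'$ over $A$.

Let $\cal G$ consist of the regular types that are either needed or
non-orthogonal to an ENI type. It is closed under automorphisms and
non-orthogonality.

\claim{1} The conclusion of the lemma holds for each $p\in\cal G$.

\medskip
By Fact~\ref{fact}(5) we may assume $p=\tp(c/M)$. Let $r$ be an ENI type that is
non-orthogonal to $p$ or needs $c$ over $M$. If $p\perp N$ and $B\ind{N}M$, then
Fact~\ref{fact}(2) gives $p\perp NB$ and $c\ind{M}B$. In either case $r\perp NB$.

\claim{2} Every eni-active type is in $\cal G$.

\medskip
Suppose $q\in\cal G$ lies directly above $p$, as witnessed by $N$, $c$ and
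$N[c]$. By Claim~1, some ENI type needs $N[c]$ over $N$. By domination it needs
$c$ over $N$, so $p\in\cal G$.

It remains to treat an eni type $p$, with $p|A$ non-isolated and $A$ finite. Let
$P_0$ be prime over $A$, let $c$ realize $p|P_0$, and let $P_1$ be prime over
$P_0c$. Choose $P$ with $P_0\subseteq P\subseteq P_1$ maximal atomic over $A$.
Then $P$ is a model and $c\notin P$, so there is $x\in P_1$ with $r=\tp(x/P)$
strongly regular. As $Px$ is not atomic over $A$, the type $r$ is non-isolated
over every large enough finite subset of $P$. So $r$ is ENI. If $r\perp P_0$,
then $r$ needs $c$ over $P_0$, by domination and Fact~\ref{fact}(2). Otherwise,
by Fact~\ref{fact}(5), there is a strongly regular $q\in S(P_0)$ non-orthogonal
to $r$, and $q|P$ is realized in $P_1$. By domination, this realization forks
with $c$ over $P_0$. Thus $p\not\perp q$, so $p\not\perp r$. \ep

\begin{Proposition}\label{dichotomy}
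If $T$ has eni-DOP or is eni-deep, then one of the following holds.
\begin{enumerate}
\item[{\rm (A)}] Some ENI type straddles a pair.
\item[{\rm (B)}] No ENI type straddles a pair, and there are an eni-active
$\omega$-chain and ENI types $r_i$ $(i<\omega)$ such that $r_i$ needs $a_{j+1}$
over $M_j$ whenever $j\le i$.
\end{enumerate}
\end{Proposition}

\bp Assume that (A) fails. If $M_0,\dots,M_3$ witnessed eni-DOP,
Lemma~\ref{active} would give an ENI type that needs $M_3$ over $M_1$ and over
$M_2$. By domination it would straddle $M_1,M_2$ over $M_0$. So $T$ is eni-deep.
Fix an eni-active $\omega$-chain. Applying Lemma~\ref{active} to $p_{i+1}$, we
get an ENI type $r_i$ that needs $M_{i+1}$ over $M_i$. Suppose $j\le i$ and
$B\ind{M_j}a_{j+1}$. Then $B\ind{M_j}M_{j+1}$ by domination, and hence
$B\ind{M_{j+1}}a_{j+2}$ because $p_{j+1}\perp M_j$. Iterating, we reach
$B\ind{M_i}M_{i+1}$, so $r_i\perp M_iB$. \ep

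\section{$\lambda$-Borel maps into models}

Fix an infinite cardinal $\lambda$. A condition on structures with universe
$\lambda$, on colorings, or on subsets of a set of size $\lambda$ is
{\em $\lambda$-Borel\/} if it is built from atomic statements by negations and
conjunctions of size at most $\lambda$. A map is $\lambda$-Borel if every atomic
statement about its output is a $\lambda$-Borel condition on its input. The
theory $T$ is {\em $\lambda$-Borel complete\/} if, for every relational language
$L$ of size at most $\lambda$, there is a $\lambda$-Borel map from $L$-structures
on $\lambda$ to models of $T$ on $\lambda$ that preserves and reflects $\bfe$.
For $\lambda=\aleph_0$ this is Borel completeness.

\begin{Lemma}\label{colorings}
For any such $L$, there is a $\lambda$-Borel map from $L$-structures on $\lambda$
to colorings of $\lambda^{<\omega}$ that preserves and reflects $\bfe$.
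\end{Lemma}

\bp Adjoin a copy of $(\lambda,<)$ to each structure as a new sort. Replace $L$
by relations $R_n(\alpha,\bar x)$, saying that the $\alpha$th symbol of $L$ is
$n$-ary and holds of $\bar x$. Back-and-forth systems cannot move ordinals, so
this reduces us to a countable $L$. Now let $\chi_A(t)$ code the length $n$ of
$t$ and the quantifier-free type of $t$ in $A$ in the first $n$ symbols. A
back-and-forth system between $A$ and $B$, acting coordinatewise, gives one
between $\chi_A$ and $\chi_B$. Conversely, if $\chi_A\bfe\chi_B$, the pairs
$(t,t')$ with $(\chi_A,t)\bfe(\chi_B,t')$ form a back-and-forth system between
$A$ and $B$. They preserve all atomic formulas because they extend to arbitrarily
long pairs. \ep

\begin{Definition}{\em
A {\em coding family\/} consists of pairwise orthogonal, normalized ENI types
$r_e\in S(d_e)$, for $e$ in a set $E$ of size $\lambda$, such that
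$r_e\vdash r_e|D_E$ for every $e$. Here $D_X=\bigcup_{e\in X}d_e$ for
$X\subseteq E$. An {\em $X$-model\/} is a model $M\supseteq D_X$ such that:
\begin{enumerate}
\item[(a)] $M$ omits $r_e$ for every $e\in X$;
\item[(b)] if $t\in S(M)$ is strongly regular and orthogonal to $r_e$ for every
$e\in X$, and $B\subseteq M$ has $|B|<|M|$, then the restriction of $t$ to $D_XB$
is realized in $M$.
\end{enumerate}
Sets $X,Y\subseteq E$ are {\em conjugate\/} if some automorphism of $\C$ maps
$\{r_e:e\in X\}$ onto $\{r_e:e\in Y\}$. They are {\em matched\/} if there are an
automorphism $\sigma$ of $\C$ and a bijection $\pi:X\to Y$ with
$\sigma(r_e)\not\perp r_{\pi e}$ for all $e\in X$.}
\end{Definition}

\begin{Lemma}\label{exist}
There is a $\lambda$-Borel map that sends each $X\subseteq E$ of size $\lambda$
to a copy, with universe $\lambda$, of an $X$-model.
\end{Lemma}

\bp Fix a model $M^*\supseteq D_E$ of size $\lambda$ that realizes every type
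over $D_EB$ whenever $B\subseteq M^*$ and $|B|<\lambda$. For instance, take the
union of an $\omega$-chain of models of size $\lambda$, each containing a Morley
sequence of length $\lambda$ in every type over the previous one. Identify its
universe with $\lambda$.

Call $Z\supseteq D_X$ {\em safe\/} if $r_e\vdash r_e|Z$ for all $e\in X$. Safety
has finite character, and $D_X$ is safe. Define $M\subseteq\lambda$ recursively by
$$\alpha\in M\iff D_X\cup(M\cap\alpha)\cup\{\alpha\}\hbox{ is safe.}$$
Then $M$ is a maximal safe subset of $M^*$.

Let $Q\preceq M^*$ be prime over $M$. For $e\in X$ the type $r_e|M$ is
non-isolated, so $Q$ omits it, and hence omits $r_e$. By Lemma~\ref{omit}, $Q$ is
safe. So $M=Q$ is a model satisfying (a). It carries $\lambda$ distinct types, so
$|M|=\lambda$. For (b), enlarge $B$ by a finite set so that $t$ is based,
stationary and strongly regular via a formula over $B$. Let $y\in M^*$ realize
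$t|D_XB$. If $M$ omitted this type, then $y$ would realize $t$ by
Lemma~\ref{omit}. By orthogonality $My$ would be safe, contradicting maximality.

By finite character and induction on $\alpha$, `$\alpha\in M$' is a
$\lambda$-Borel condition on $X$. By another induction, so is `$\alpha$ is the
$\beta$th element of $M$'. Transport $M$ to $\lambda$ along its increasing
enumeration. \ep

\begin{Lemma}\label{unique}
Let $M$ be an $X$-model and let $M'$ be a $Y$-model of the same size.
\begin{enumerate}
\item If $X$ and $Y$ are conjugate, then $M\cong M'$.
\item If $M\cong M'$, then $X$ and $Y$ are matched.
\end{enumerate}
\end{Lemma}

\bp (1) We may assume $X=Y$. Consider elementary maps $f:D_XB\to M'$ that fix
$D_X$, where $B\subseteq M$ and $|B|<|M|$. We show, by induction on
$\RM(y/D_XB)$, that $f$ can be extended to any $y\in M$ by adding finitely many
elements to $B$. A back-and-forth of length $|M|$ then gives an isomorphism.

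Let $Q\preceq M$ be prime over $D_XB$. By atomicity, $f$ extends to any finite
subset of $Q$, so assume $y\notin Q$. In a prime model over $Qy$ inside $M$,
choose $x$ with $t=\tp(x/Q)$ strongly regular. By domination, $x$ forks with $y$
over $Q$. By (a) and Fact~\ref{fact}(5), $t\perp r_e$ for all $e\in X$. Choose a
finite $F\subseteq Q$ over which $t$ is based, stationary and strongly regular
via a formula, and such that $\RM(y/Fx)=\RM(y/Qx)$. Extend $f$ to $F$, and then
to $x$ by using (b) in $M'$. The rank of $y$ over the domain has now dropped.

(2) Extend the isomorphism to an automorphism $\sigma$ of $\C$. For $e\in X$, the
model $M'$ omits $\sigma(r_e)$. By (b), $\sigma(r_e)$ is non-orthogonal to some
$r_{\pi e}$ with $\pi e\in Y$, which is unique by pairwise orthogonality. The
same argument for $\sigma^{-1}$ gives an inverse to $\pi$. \ep

To handle $\bfe$, we also allow colorings of $\Lambda^{<\omega}$ for infinite
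$\Lambda\subseteq\lambda$.

\begin{Proposition}\label{criterion}
Suppose we have a coding family and an assignment $\chi\mapsto X(\chi)\subseteq E$
such that, for all infinite $\Lambda\subseteq\lambda$ and all colorings
$\chi,\chi'$ of $\Lambda^{<\omega}$:
\begin{enumerate}
\item[{\rm (i)}] $|X(\chi)|=|\Lambda|$, and $X(\chi)=\bigcup_sX_s$, where $s$
ranges over the finite restrictions of $\chi$ and $X_s$ is a countable set
depending only on $s$;
\item[{\rm (ii)}] if $\chi\cong\chi'$, then $X(\chi)$ and $X(\chi')$ are conjugate;
\item[{\rm (iii)}] if $X(\chi)$ and $X(\chi')$ are matched, then $\chi\cong\chi'$.
\end{enumerate}
Then there is a map $\chi\mapsto M_\chi$ as in Theorem~\ref{main}.
\end{Proposition}

\bp By (ii), (iii) and Lemma~\ref{unique}:
\begin{quote}
$(*)$ An $X(\chi)$-model and an $X(\chi')$-model of the same size are isomorphic
if and only if $\chi\cong\chi'$.
\end{quote}
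For $\chi$ a coloring of $\lambda^{<\omega}$, let $M_\chi$ be the $X(\chi)$-model
given by Lemma~\ref{exist}. This map is $\lambda$-Borel by (i), and it preserves
and reflects isomorphism by $(*)$.

Given $\chi$ and $\chi'$, take $\theta$ large and a countable
${\cal N}\preceq H(\theta)$ containing all of the objects in play. For structures
$A,B\in\cal N$ in a countable language, $A\bfe B$ if and only if
$A\cap{\cal N}\cong B\cap{\cal N}$ \cite{K}. Indeed, the winner of the
Ehrenfeucht--Fra\"\i ss\'e game of length $\omega$ has a winning strategy in
$\cal N$, and it also wins the game on the intersections.

Now $\chi\cap\cal N$ is a coloring of $\Lambda^{<\omega}$ for
$\Lambda=\lambda\cap\cal N$, and $X(\chi\cap{\cal N})=X(\chi)\cap\cal N$ by (i).
So by $(*)$ it suffices to check that if $M\in\cal N$ is an $X$-model, with
$X\in\cal N$, then $M\cap\cal N$ is an $(X\cap{\cal N})$-model. Only (b) needs
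comment. Given $t$ and a finite $B$, we may assume that $t$ is based, stationary
and strongly regular via a formula over $B$. As $S(B)$ is countable,
$t|B\in\cal N$. By elementarity, $t\perp r_e$ for all $e\in X$. So $t|D_XB$ is
realized in $M$, and hence in $M\cap\cal N$. \ep

\section{Theories with a straddling ENI type}

In this section we assume (A) and verify the hypotheses of
Proposition~\ref{criterion}. Fix an ENI type $r$ and tuples $a,b,c$ as in
Lemma~\ref{minimal}, with $\RM(b/a)\le\RM(c/a)$. We may assume that $r\in S(d)$
is normalized and $abc\subseteq d$.

\subsection{An array of types}

Let $K$ be a complete bipartite graph with $\lambda$ vertices on each side, and
let $E$ be its set of edges. We regard an edge as a subgraph, together with its
two ends. Identify the vertices with tuples that are independent over $a$, the
left ones realizing $\stp(b/a)$ and the right ones realizing $\stp(c/a)$. For
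each edge $e=uv$, with $u$ on the left, choose $d_e$ such that
$d_euv\equiv_adbc$ and $d_e$ is independent over $ae$ from all the vertices and
all the other $d_{e'}$. Let $r_e\in S(d_e)$ be the corresponding copy of $r$.

Once the types over $a$ of the vertices and of the $d_e$ are fixed, these
independence conditions are type-definable. So, by Ramsey's theorem and
compactness, we may assume that both the rows and the columns of the array
$(d_e)$ form indiscernible sequences. By stability they are indiscernible sets.
Hence every side-preserving isomorphism between subgraphs of $K$ induces an
elementary map on the $d_e$.

For a subgraph $H$, let $[H]$ consist of $a$, the vertices of $H$, and the $d_e$
for the edges $e$ of $H$. By construction, $[H_1]\ind{[H_1\cap H_2]}[H_2]$. Call
a finite set $A\supseteq a$ {\em closed\/} if
$$[H_1]\ind{A[H_1\cap H_2]}[H_2]\quad\hbox{for all subgraphs $H_1,H_2$.}$$
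Every finite $B$ lies in a closed set, namely $B[S]$, where $S$ is a finite
subgraph with $B\ind{[S]}[K]$.

\begin{Lemma}
$(r_e:e\in E)$ is a coding family.
\end{Lemma}

\bp If $e'\neq e$, then some end of $e$ is not in $e'$. Since $r_e$ needs this
end over $a$ and the other end, $r_e\perp ae'$. By Fact~\ref{fact}(2),
$r_e\perp d_{e'}$, so $r_e\perp r_{e'}$. To see that $r_e\vdash r_e|D_E$, first
adjoin to $d_e$ the remaining vertices, which are independent from it over $a$.
Then adjoin the other $d_{e'}$ one at a time, each being independent from what
came before over $ae'$. Fact~\ref{fact}(2) applies at every step. \ep

\subsection{Coding and recovering graphs}

Call an infinite graph $\Gamma$ {\em rich\/} if any two vertices have infinitely
many common neighbors. Let $\Gamma\times\omega$ be the disjoint union of $\omega$
copies of $\Gamma$. We define a bipartite graph $X(\Gamma)$. On the right, put
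the vertices of $\Gamma\times\omega$. On the left, put $\omega$ new vertices for
each edge of $\Gamma\times\omega$, each joined to the two ends of that edge.
Finally, add two {\em apexes\/} on each side, joined to every non-apex on the
other side. Thus a non-apex has degree $4$ if it is on the left, and infinite
degree if it is on the right. We view $X(\Gamma)$ as a subgraph of $K$ and
identify it with its set of edges.

\begin{Proposition}\label{graphs}
If $\Gamma,\Gamma'$ are rich and $X(\Gamma),X(\Gamma')$ are matched, then
$\Gamma\cong\Gamma'$.
\end{Proposition}

\bp Let $\sigma,\pi$ witness the matching. Unprimed symbols will refer to the
image under $\sigma$ of the array, restricted to $X(\Gamma)$. Primed symbols will
refer to the original array, restricted to $X(\Gamma')$. So we have vertex sets
$V$ and $V'$, and $r_e\not\perp r'_{\pi e}$ for every edge $e$. Since
$r_{uv}\not\perp d'_{\pi(uv)}$, the definition of needing gives:
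$$\hbox{if $u,v\in V$ are adjacent and $au\subseteq B$, then $v$ forks with
$Bd'_{\pi(uv)}$ over $a$.}\eqno(1)$$
Here $v$ may be on either side. Fix a finite set $A$ that contains $a$ and the
apexes of $V$, and is closed for the primed array.

\claim{1} For almost all $v\in V$ there is $hv\in V'$ that forks with $v$ over $A$.

\medskip
Almost all $v$ satisfy $v\ind{a}A$. For such a $v$, let $u_0,u_1$ be the apexes
adjacent to $v$, and let $e_i=\pi(u_iv)$. By (1), $v$ forks over $A$ with each of
$d'_{e_0}$ and $d'_{e_1}$. These two tuples are independent over
$A\cup(e_0\cap e_1)$. By weight one, $v$ must fork with $e_0\cap e_1$ over $A$.
As $e_0\neq e_1$, this intersection is a single vertex, which we take to be $hv$.

\medskip
The map $h$ is finite-to-one, since for each $w\in V'$ almost all $v$ satisfy
$v\ind{a}Aw$. By symmetry we also get a finite set $A'$ and a map $h'$ defined on
almost all of $V'$.

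\claim{2} $h$ and $h'$ restrict to mutually inverse bijections between cofinite
sets $W\subseteq V$ and $W'\subseteq V'$ that contain no apexes.

\medskip
Choose a cofinite $V_0\subseteq V$ with $V_0\ind{a}AA'$, and a cofinite
$V_0'\subseteq V'$ with $V_0'\ind{a'}AA'$. For almost all $v$, both $v$ and
$h'hv$ lie in $V_0$, and $hv\in V_0'$. Then $hv$ forks over $AA'$ with both $v$
and $h'hv$. As $V_0$ is independent over $AA'$, weight one gives $h'hv=v$. The
other composition is symmetric.

\claim{3} If $v\in W$ is a right vertex, then $\pi(uv)=\{hu,hv\}$ for almost all
neighbors $u$ of $v$.

\medskip
Let $u\in W$ be a neighbor of $v$, and write $d'=d'_{\pi(uv)}$. Suppose
$hv\notin\pi(uv)$, and put $B=A\cup hu\cup d'$. As $A$ is closed and
$hv\neq hu$, we have $hv\ind{A}B$. By weight one, $v\ind{a}B$. But $u$ forks with
$hu$ over $A$, so
$$\RM(u/B)<\RM(b/a)\le\RM(c/a).$$
Now $(\dagger)$ gives $v\ind{a}Bu$, contradicting (1). Thus $hv\in\pi(uv)$.

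Next, fix a finite $A_1\supseteq Av$ that is closed for the primed array. For
almost all $u$ we have $u\ind{a}A_1$. Such a $u$ forks over $A_1$ with $hu$ and,
by (1), with $d'$. By weight one, $hu$ and $d'$ are not independent over $A_1$.
Hence $hu\in\pi(uv)$, which proves Claim~3.

\medskip
If $v\in W$ is a right vertex, then $hv$ has infinite degree by Claim~3, so it is
a right vertex as well. Two right vertices of $W$ are adjacent in
$\Gamma\times\omega$ exactly when they have infinitely many common neighbors in
$X(\Gamma)$. By Claim~3, $h$ preserves this relation, and so does $h'$. Thus $h$
gives an isomorphism between cofinite induced subgraphs of $\Gamma\times\omega$
and $\Gamma'\times\omega$. A rich graph stays connected when finitely many
vertices are deleted, and only finitely many copies on either side have lost a
vertex. So $h$ maps some whole copy of $\Gamma$ onto a whole copy of $\Gamma'$. \ep

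\begin{Corollary}\label{caseA}
If {\rm (A)} holds, then the hypotheses of Proposition~\ref{criterion} can be met.
\end{Corollary}

\bp Given a coloring $\chi$, view $\Lambda^{<\omega}$ as a graph by joining each
node to its children. At each node $t$, attach a new cycle whose length codes the
pair $(\lg(t),\chi(t))$. The nodes are the vertices of infinite degree, and there
are no other cycles. So $\chi$ and this graph determine each other up to
isomorphism. Its complement $\Gamma_\chi$ is rich. Put $X(\chi)=X(\Gamma_\chi)$.

Name the vertices of the cycle at $t$ by pairs $(t,j)$, name the vertices of
$X(\chi)$ accordingly, and take the sides of $K$ to be the sets of all possible
names. Then (i) holds, with $X_s$ the set of edges whose names mention only nodes
in the domain of $s$. Clause (ii) holds by the symmetry of the array, and (iii)
holds by Proposition~\ref{graphs}. \ep

\section{Deep theories without a straddling ENI type}

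In this section we assume (B), as witnessed by $M_i$, $a_{i+1}$, $p_i$ and $r_i$.
Choose a finite $B_i\subseteq M_i$ on which $p_i$ is based. We may assume that
$r_i\in S(d_i)$ is normalized, where $a_{i+1}\subseteq d_i$ and
$d_i\ind{d_i\cap M_i}M_i$.

\subsection{A tree of types}

The {\em spine\/} is the tree $(\lambda\times\omega)^{<\omega}$. We write its
nodes as $(t,\delta)$, where $t\in\lambda^n$ and $\delta\in\omega^n$. At each
spine node, and for each $k\ge1$, attach a copy of $\omega^{\le k}$ by its root,
and call it the {\em $k$-marker\/} of that node. Let $U$ be the resulting tree
and let $E$ be its set of leaves. The other nodes are {\em inner}. We write
$\eta^-$ for the parent of $\eta$.

Choose elementary maps $\tau_\eta$ for $\eta\in U$, each extending
$\tau_{\eta^-}$. The domain of $\tau_\eta$ is $M_i$ if $\eta$ is an inner node of
level $i$, and is $M_id_i$ if $\eta$ is a leaf of level $i+1$. Let $N_\eta$ be
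the range, and put $N_S=\bigcup_{\eta\in S}N_\eta$. Taking a non-forking
extension at each step, we arrange that for each $\eta$ other than the root,
$$N_\eta\ind{N_{\eta^-}}\bigcup\{N_\nu:\eta\not\trianglelefteq\nu\}.$$
As each $N_{\eta^-}$ is a model, any isomorphism between subtrees of $U$ that
preserves and reflects membership in $E$ induces an elementary map.

For $\eta$ inner of level $i$, let $p_\eta$ and $B_\eta$ be the images of $p_i$
and $B_i$ under $\tau_\eta$. For any $\xi$ of level $i+1$, let
$a_\xi=\tau_\xi(a_{i+1})$. For a leaf $\mu$ of level $i+1$, let
$r_\mu\in S(d_\mu)$ be the image of $r_i$.

\begin{Lemma}\label{treefacts}
\begin{enumerate}
\item The types $p_\eta$ are pairwise orthogonal.
\item $(r_\mu:\mu\in E)$ is a coding family.
\item If $\mu$ is a leaf and $\xi\trianglelefteq\mu$ is not the root, then
$r_\mu$ needs $a_\xi$ over $B_{\xi^-}$.
\end{enumerate}
\end{Lemma}

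\bp (1) Given distinct inner nodes, we may name them so that
$\eta\not\trianglelefteq\nu$. As $p_\eta\perp N_{\eta^-}$, Fact~\ref{fact}(2)
gives $p_\eta\perp N_\nu$.

(2) The tuple $d_\mu$ is independent from $D_{E\setminus\{\mu\}}$ over
$d_\mu\cap N_{\mu^-}$, and $r_\mu$ is orthogonal to the latter set. Apply
Fact~\ref{fact}(2).

(3) By (B), $r_\mu$ needs $a_\xi$ over $N_{\xi^-}$. Apply Lemma~\ref{trivial}(1). \ep

Fix an injection $\kappa:\omega^{<\omega}\times\omega\to\omega\setminus\{0\}$.
For a coloring $\chi$ of $\Lambda^{<\omega}$, let $I_\chi\subseteq U$ consist of
the nodes $(t,\delta)\in(\Lambda\times\omega)^{<\omega}$, each together with its
$\kappa(\delta,\chi(t))$-marker. Let $X(\chi)$ be the set of leaves of $I_\chi$.
Clauses (i) and (ii) of Proposition~\ref{criterion} are clear, and it remains to
prove (iii).

\subsection{Recovering the tree}

Suppose that $\sigma,\pi$ witness that $X(\chi)$ and $X(\chi')$ are matched. Put
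$I=I_\chi$ and $J=I_{\chi'}$. As before, unprimed symbols refer to the images
under $\sigma$ of the objects indexed by $I$, and primed symbols refer to the
objects indexed by $J$. Thus $r_\mu\not\perp r'_{\pi\mu}$ for every leaf $\mu$ of
$I$. Let $L(\xi)$ be the set of leaves at or above $\xi$ in its own tree, which
is never empty. Say that $\xi\in I$ and $\rho\in J$ {\em correspond\/} if
$\pi L(\xi)=L(\rho)$.

\begin{Lemma}\label{nodes}
There is a bijection $h$ from the inner nodes of $I$ to the inner nodes of $J$
such that, for each inner $\eta$, almost every child of $\eta$ corresponds to a
child of $h\eta$, and almost every child of $h\eta$ corresponds to a child of
$\eta$.
\end{Lemma}

\bp Fix an inner $\eta\in I$. Choose a finite, non-empty subtree $S\subseteq J$
with $B_\eta\ind{N'_S}N'_J$. Let $C$ be the union of $B_\eta$ and the sets
$B'_\nu$ for inner $\nu\in S$, so that $C$ is finite. Let $\partial S$ be the set
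of minimal nodes of $J\setminus S$. By the independence of the tree, the tuples
$a'_\rho$ for $\rho\in\partial S$ are independent over $C$, and
$a'_\rho\ind{B'_{\rho^-}}C$ for each of them.

Almost every child $\xi$ of $\eta$ satisfies $a_\xi\ind{B_\eta}C$ and
$\pi L(\xi)\cap S=\emptyset$. Fix such a $\xi$. Given $\mu\in L(\xi)$, let
$\rho\in\partial S$ satisfy $\rho\trianglelefteq\pi\mu$. By
Lemmas~\ref{treefacts}(3) and~\ref{calc}(1), the common class of $r_\mu$ and
$r'_{\pi\mu}$ needs both $a_\xi$ and $a'_\rho$ over $C$. By
Lemma~\ref{trivial}(2),
$$\hbox{$a_\xi$ forks with $a'_\rho$ over $C$.}$$
This has three consequences.
\begin{itemize}
\item By weight one, $\rho$ does not depend on $\mu$. Writing $\rho=g\xi$, we
have $\pi L(\xi)\subseteq L(g\xi)$.
\item $p_\eta\not\perp p'_{\rho^-}$. By Lemma~\ref{treefacts}(1), this determines
$\rho^-$ from $\eta$ alone. Call this node $h\eta$.
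\item The map $g$ is finite-to-one, since $Ca'_\rho$ is finite and the $a_\xi$
are independent over $B_\eta$.
\end{itemize}
Interchanging $I$ and $J$ gives a map $h'$, which is inverse to $h$ by
Lemma~\ref{treefacts}(1). It also gives a map $g'$ from almost all children of
$h\eta$ to children of $\eta$. For almost all $\xi$, the node $g'g\xi$ is defined
and $L(\xi)\subseteq\pi^{-1}L(g\xi)\subseteq L(g'g\xi)$. This forces $g'g\xi=\xi$,
so $\xi$ corresponds to $g\xi$. The last assertion is symmetric. \ep

The {\em height\/} of a node is the supremum of the lengths of the chains
strictly above it. The spine nodes are exactly the nodes of infinite height. In
$I$ and $J$, a node of height at least $k+1$ has infinitely many children of
height at least $k$.

\begin{Lemma}\label{height}
If $\xi$ and $\rho$ correspond, then they have the same height. If in addition
$\xi$ is inner, then $\rho\trianglelefteq h\xi$.
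\end{Lemma}

\bp If $\xi$ is inner, then by Lemma~\ref{nodes}, $L(\rho)$ contains leaves above
two different children of $h\xi$. So $\rho\trianglelefteq h\xi$. We now show by
induction on $k$ that if $\xi$ has height at least $k$, then so does $\rho$. If
$\xi$ has height at least $k+1$, then one of its children of height at least $k$
corresponds to a child of $h\xi$. By induction that child has height at least
$k$, so $\rho$ has height at least $k+1$. Symmetry gives equality of heights. \ep

\begin{Proposition}\label{caseB}
$\chi\cong\chi'$. Thus, if {\rm (B)} holds, the hypotheses of
Proposition~\ref{criterion} can be met.
\end{Proposition}

\bp A spine node $\eta=(t,\delta)$ of $I$ has infinitely many children of
infinite height and infinitely many of height $\kappa(\delta,\chi(t))-1$, and no
others. By Lemmas~\ref{nodes} and~\ref{height}, $h\eta$ has children of both of
these heights. So $h\eta$ is a spine node with the same marker, that is,
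$$h(t,\delta)=(h_\delta(t),\delta)\qquad\hbox{with}\qquad
\chi'(h_\delta(t))=\chi(t).$$
The same applies to $h^{-1}$. Hence $h_\delta$ is a permutation of level
$\lg(\delta)$ of $\Lambda^{<\omega}$, and $h$ preserves the levels of spine nodes.

Almost every spine child $\xi$ of $\eta$ corresponds to a child $\rho$ of
$h\eta$. Then $\rho\trianglelefteq h\xi$ and the two have the same level, so
$h\xi$ is a child of $h\eta$. Again, the same applies to $h^{-1}$. We can
therefore choose $m=m(t,\delta)\in\omega$ that is not the last
$\omega$-coordinate of any exceptional child of $\eta$ or of $h\eta$. Then
$h_{\delta^\frown m}$ maps the children of $t$ bijectively onto the children of
$h_\delta(t)$.

Define $\delta(t)$ recursively by $\delta(\langle\rangle)=\langle\rangle$ and
$\delta(t^\frown\alpha)=\delta(t)^\frown m(t,\delta(t))$. Then
$t\mapsto h_{\delta(t)}(t)$ is an isomorphism from $\chi$ to $\chi'$. \ep

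\section{Conclusion}

\noindent{\bf Proof of Theorem~\ref{main}.}\quad
By Proposition~\ref{dichotomy}, either (A) or (B) holds. Corollary~\ref{caseA} or
Proposition~\ref{caseB} then lets us apply Proposition~\ref{criterion}, which
gives the map $\chi\mapsto M_\chi$. Composing it with the map of
Lemma~\ref{colorings} shows that $T$ is $\lambda$-Borel complete. \ep

The embeddings in \cite{LS} are stated for subtrees of $\lambda^{<\omega}$. To
obtain that form, move a subtree coordinatewise by a fixed injection
$\lambda\to\lambda$ whose range has complement of size $\lambda$, and color by
membership in the image. Every node then has $\lambda$ children outside the
image, so isomorphism is preserved and reflected.

\begin{Corollary}
If $T$ has eni-DOP or is eni-deep, then for every infinite $\lambda$ it has
$2^\lambda$ pairwise $L_{\infty,\aleph_0}$-inequivalent models of size $\lambda$.
\end{Corollary}

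\bp The structures $(\lambda,<,P)$ for $P\subseteq\lambda$ are pairwise
inequivalent, and $T$ is $\lambda$-Borel complete. \ep

The converse of this corollary is also proved in \cite{LS}. It is a structure
theorem for the remaining $\aleph_0$-stable theories, separate from Borel
completeness, and we have not reproved it.

\end{document}
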